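\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem*{convnot}{Convention and notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sha}{\mathscr{A}}
\newcommand{\shb}{\mathscr{B}}
\newcommand{\shc}{\mathscr{C}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\shg}{\mathscr{G}}
\newcommand{\shh}{\mathscr{H}}
\newcommand{\shk}{\mathscr{K}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shp}{\mathscr{P}}
\newcommand{\shq}{\mathscr{Q}}
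\newcommand{\XS}{X\times S}
\newcommand{\XsS}{X^*\times S}
\newcommand{\YS}{Y\times S}
\newcommand{\ZS}{Z\times S}
\newcommand{\DXS}{\shd_{X\times S/S}}
\newcommand{\pOS}{p^{-1}\sho_S}
\newcommand{\Drh}{\mathsf{D}^{\mathrm b}_{\mathrm{rhol}}}
\newcommand{\Dcc}{\mathsf{D}^{\mathrm b}_{\C\textup{-c}}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\shhom}{\mathscr{H}\!\mathit{om}}
\newcommand{\Rhom}{R\shhom}
\newcommand{\Di}{{}_{\scriptscriptstyle\mathrm D}i}
\newcommand{\Ddelta}{{}_{\scriptscriptstyle\mathrm D}\delta}
\newcommand{\pSol}{{}^{\mathrm p}\mathrm{Sol}}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{Id}
\let\setminus\smallsetminus
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[The relative Riemann-Hilbert correspondence]
{A short proof of the relative regular Riemann-Hilbert correspondence}
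\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relative $\mathscr D$-module, regular holonomic $\mathscr D$-module,
solution functor}
\subjclass[2020]{14F10, 32C38, 32D15}

\begin{abstract}
We give a short proof of the theorem of Fiorot, Monteiro Fernandes and Sabbah
that regular holonomic relative $\mathscr D$-complexes with parameter in a
complex curve $S$ are equivalent to $S$-$\mathbb C$-constructible complexes.
As in their proof, the starting point is the right quasi-inverse of the
solution functor found earlier by Monteiro Fernandes and Sabbah. We deduce
full faithfulness from its mere existence, by two elementary arguments which
exploit the uncountability of $S$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A holomorphic family of $\shd_X$-modules on a complex manifold $X$, with
parameter in $S$, is a module over the sheaf $\DXS$ of differential operators
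on $\XS$ which differentiate only along $X$. Such a family is holonomic when
its characteristic variety stays in one Lagrangian subset of $T^*X$, and it is
regular when, in addition, all its derived fibres are regular. Its solutions
form a constructible complex with $\sho_S$-coherent coefficients \cite{MFS1}.
The relative Riemann-Hilbert correspondence says that a regular family can be
recovered from this complex.

\begin{convnot}
Throughout, $S$ is a complex curve, $p:\XS\to S$ is the projection and
$d_X=\dim X$. We abbreviate $\sho_{\XS}$ to $\sho$ and $\DXS$ to $\shd$.
Localization along $\YS$, for a hypersurface $Y$ of $X$, is written $(*Y)$.
\end{convnot}

Our purpose is to give a simpler proof of the following theorem of Fiorot,
Monteiro Fernandes and Sabbah \cite[Th.\,1]{FMFS1}. The notation is recalled
in Section~\ref{S1}.

\begin{theo}\label{main}
The contravariant functors
\begin{align*}
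\pSol_X&:\Drh(\DXS)\longrightarrow\Dcc(\pOS),\\
\RH^S_X&:\Dcc(\pOS)\longrightarrow\Drh(\DXS)
\end{align*}
are equivalences of categories, quasi-inverse to each other.
\end{theo}

The functor $\RH^S_X$ and the isomorphism $\pSol_X\circ\RH^S_X\simeq\Id$ come
from earlier work of Monteiro Fernandes and Sabbah \cite[Th.\,3]{MFS2}. We take
that result as known, as \cite{FMFS1} does. The problem it left open is the
full faithfulness of $\pSol_X$. Torsion objects and the case $d_X=1$ were
studied in \cite{FMF}. The general proof in \cite{FMFS1} resolves the
singularities of the support of a module, identifies the localized pullback
with a Deligne extension, and pushes it forward again. It also needs the
compatibility of $\RH^S_X$ with localization, with pullback and with
ramification of $S$, and a comparison theorem for Deligne extensions, all
obtained from tempered distributions. A similar strategy is followed in
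\cite{FMFS2} for parameter spaces of any dimension, and in \cite{MF26} for
$\mathbb R$-constructible coefficients; we do not treat these two extensions.

None of these steps occurs below, and the definition of $\RH^S_X$ is never
used. (Deligne extensions and tempered functions do enter the proof of
\cite[Th.\,3]{MFS2}, which we leave untouched.) We prove directly the following
statement, which in \cite{FMFS1} is a consequence of Theorem~\ref{main}.

\begin{theo}\label{loc}
Let $\shm\in\Drh(\DXS)$ and let $Y\subset X$ be a hypersurface. Then, locally
on $\XS$, the complex $\shm(*Y)$ belongs to $\Drh(\DXS)$.
\end{theo}

Here is the idea. By induction on the support, one only has to treat a strict
module $\shm$ which is smooth on $X^*=X\setminus Y$. The natural candidate for
$\shm(*Y)$ is
\[
\shn=\RH^S_X(\C_{\XsS}\otimes\pSol_X\shm),
\]
which is already known to be regular holonomic and which has the right fibres.
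A Nakayama lemma without finiteness assumption (Lemma~\ref{nak}) gives
$\shn=\shn(*Y)$. The modules $\shm$ and $\shn$ are isomorphic over $X^*$, and
the isomorphism is meromorphic along $Y$ for each value of the parameter. It is
therefore meromorphic (Proposition~\ref{hartogs}), and $\shm(*Y)\simeq\shn$.
Theorem~\ref{main} then follows from Theorem~\ref{loc} by restriction to the
diagonal.

Several ingredients have earlier sources. The reduction of full faithfulness to
a finiteness statement (Lemma~\ref{criterion}) is the method of
\cite[\S4.3]{MFS2} and \cite[\S3]{FMFS1}. Restriction to the diagonal is
classical in the absolute case (see \cite{Meb}), and stability under pullback
is proved ahead of the correspondence in \cite{FMFS2}. Lemma~\ref{nak} extends
\cite[Prop.\,1.9]{MFS2}, by a counting argument in the spirit of \cite{Ami}.
Lemma~\ref{functions} is a classical argument of Hartogs type. A normal
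crossing version of it, \cite[Lem.\,2.12]{MFS2}, is used in
\cite[Prop.\,3.3]{FMFS1} to map a module to a Deligne extension, and that
proposition is the closest antecedent of our Proposition~\ref{key}. What is new
is to run this argument on the singular support itself, with $\shn$ as target.
No result of \cite{FMFS1} or \cite{FMFS2} is used in the proofs.

\section{Review on relative holonomic modules and their solutions}\label{S1}

We use freely the basic facts on coherent analytic sheaves \cite{GR} and on
good filtrations \cite{Ka03}. In particular, $\sho$ and $\shd$ are Noetherian:
any sum of coherent submodules of a coherent module is coherent, and an
increasing sequence of such submodules is locally stationary. Hence a
decreasing sequence of closed analytic subsets is locally stationary.

\subsection{Fibres and torsion}
Let $s$ be a local coordinate on $S$ and let $a\in S$. The \emph{derived fibre}
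$Li_a^*\shm$ of a complex $\shm$ of $\pOS$-modules is the cone of $s-a$ acting
on $\shm$, regarded as a complex on $X$. For a module $\shq$ we set
$\shq_a=\shq/(s-a)\shq$, and $u_a$ denotes the class of a section $u$. There
are exact sequences
\begin{equation}\label{fibre}
0\to(\shh^j\shm)_a\to\shh^jLi_a^*\shm\to
\ker\bigl(s-a\mid\shh^{j+1}\shm\bigr)\to0 .
\end{equation}
The \emph{torsion} $t(\shq)$ is the sum of the kernels of all the $(s-a)^k$,
and $\shq$ is \emph{strict} if $t(\shq)=0$. If $\shq$ is coherent over $\sho$
or over $\shd$, so is $t(\shq)$. In that case
\begin{equation}\label{tors}
\text{near any point $(x,a)$, some power of $s-a$ kills $t(\shq)$.}
\end{equation}

\subsection{Holonomic modules}\label{S:hol}
A coherent $\shd$-module is \emph{holonomic} if its characteristic variety lies
in $\Lambda\times S$, with $\Lambda\subset T^*X$ closed, conic, analytic and
Lagrangian. A complex is holonomic if it is bounded with holonomic cohomology.
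Duality $\bD$ preserves holonomic complexes \cite[Prop.\,2.5]{SS}. So does the
derived external product $\boxtimes$ over $S$: taking local filtered free
resolutions of two modules and passing to graded complexes gives
$\Char(\shm\boxtimes\shn)\subset\Char\shm\times_S\Char\shn$. Duality, external
product, localization and derived pullback along maps of $X$ commute with
$Li^*_a$.

For a closed analytic subset $Z$ of $X$, we let $\shm^Z\subset\shm$ be the
subsheaf of sections killed by the ideal of $Z$. Suppose that $Z$ is smooth,
with equations $t_1=\dots=t_c=0$ in local coordinates $(y,t)$. By Kashiwara's
equivalence \cite[Th.\,1.5]{MFS2}, $\shm\mapsto\shm^Z$ identifies coherent
$\shd$-modules supported on $\ZS$ with coherent $\shd_{\ZS/S}$-modules, and
\begin{equation}\label{kash}
\shm=\textstyle\bigoplus_{\alpha\in\N^c}\partial_t^\alpha\shm^Z
\simeq\C[\partial_t]\otimes_\C\shm^Z.
\end{equation}
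Moreover $\Char\shm$ is the preimage of $\Char\shm^Z$ by $T^*X|_Z\to T^*Z$, so
that $\shm^Z$ is holonomic if $\shm$ is so.

We say that a coherent $\shd$-module $\shm$ is \emph{smooth along} the
submanifold $Z$ if it is strict and $\Char\shm\subset T^*_ZX\times S$. Then
$\shm^Z$ is a coherent $\sho_{\ZS}$-module with a flat relative connection. By
Deligne's theorem \cite[Th.\,I.2.23]{De}, it is locally the pullback of a
coherent $\sho_S$-module, which is free by strictness. Thus $\shm^Z$ is locally
free over $\sho_{\ZS}$, and locally
\begin{equation}\label{smooth}
\shm\simeq\shb^r,\qquad
\shb=\shd\big/\bigl(\textstyle\sum_i\shd t_i+\sum_j\shd\partial_{y_j}\bigr).
\end{equation}

\subsection{Solutions and regularity}
We set
\[
\pSol_X\shm=\Rhom_\shd(\shm,\sho)[d_X],\qquad\DR\shm=\Rhom_\shd(\sho,\shm).
\]
The objects of $\Dcc(\pOS)$ are the bounded complexes of $\pOS$-modules whose
cohomology sheaves are, on $X_\alpha\times S$ for each stratum $X_\alpha$ of
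some complex analytic stratification of $X$, locally the sheaf-theoretic
pullbacks of coherent $\sho_S$-modules. Such a complex has \emph{finite
stalks}, by which we mean that its cohomology stalks at each $(x,a)$ are
finitely generated over $\sho_{S,a}$.

\begin{theorem}[{\cite[Th.\,3.7 and Properties 2.20]{MFS1}}]\label{constr}
If $\shm$ is a holonomic complex, $\pSol_X\shm$ and $\DR\shm$ belong to
$\Dcc(\pOS)$. This category is stable under $\Rhom_{\pOS}$.
\end{theorem}

Composition of morphisms defines
\[
\theta_{\shm,\shn}:\Rhom_\shd(\shm,\shn)\longrightarrow
\Rhom_{\pOS}(\pSol_X\shn,\pSol_X\shm).
\]
Applying $H^0R\Gamma(\XS,\cdot)$ to it gives the action of $\pSol_X$ on
morphisms. Extension of scalars by $Li_a^*$ commutes with both functors $\Rhom$
\cite[Prop.\,2.1 and 3.1]{MFS1}, hence with $\pSol_X$, and it respects
composition. So $Li_a^*\theta_{\shm,\shn}$ is the morphism $\theta$ attached to
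$Li_a^*\shm$ and $Li_a^*\shn$ in the absolute case, where $S$ is a point. In
that case the following is classical.

\begin{theorem}[\cite{KK}, \cite{Ka84}; see {\cite[Chap.\,4]{KS16}}]\label{abs}
Regular holonomic $\shd_X$-modules are stable under extensions and coherent
subquotients. The category $\Drh(\shd_X)$ is stable under duality, external
product, pullback and localization along a hypersurface $Y$. For
$M,N\in\Drh(\shd_X)$, the morphism $\theta_{M,N}$ is an isomorphism, and
$\pSol_X(M(*Y))\simeq\C_{X\setminus Y}\otimes\pSol_XM$.
\end{theorem}

A holonomic complex $\shm$ belongs to $\Drh(\shd)$ if
$Li_a^*\shm\in\Drh(\shd_X)$ for all $a\in S$. By \eqref{fibre}, it amounts to
the same to ask this of each $\shh^j\shm$. The category $\Drh(\shd)$ is
triangulated and, by Section~\ref{S:hol} and Theorem~\ref{abs}, stable under
$\bD$ and $\boxtimes$.

The functor $\RH^S_X$ is the relative tempered cohomology functor of
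\cite[\S3.4]{MFS2}. The next statement is all we need to know about it.

\begin{theorem}[{\cite[Th.\,3]{MFS2}}]\label{right}
For $F\in\Dcc(\pOS)$, the complex $\RH^S_X(F)$ belongs to $\Drh(\shd)$, and
there is an isomorphism $\pSol_X\RH^S_X(F)\simeq F$, functorial in $F$.
\end{theorem}

\begin{lemma}\label{criterion}
Let $\shm,\shn\in\Drh(\shd)$. If $\Rhom_\shd(\shm,\shn)$ has finite stalks,
then $\theta_{\shm,\shn}$ is an isomorphism. This applies when $\shm$ and
$\shn$ are modules, $\shm$ is smooth along a closed submanifold $Z$, and $\shn$
is supported on $\ZS$.
\end{lemma}

\begin{proof}
The cone of $\theta_{\shm,\shn}$ has finite stalks by Theorem~\ref{constr}, and
its derived fibres vanish by Theorem~\ref{abs}. It is zero by \eqref{fibre} and
Nakayama's lemma. For the second assertion we may take $\shm=\shb$, by
\eqref{smooth}. Then $\Rhom_\shd(\shb,\shn)$ is the Koszul complex of
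$(t,\partial_y)$ acting on $\shn$. By \eqref{kash} it is quasi-isomorphic to
$\DR(\shn^Z)$, which has finite stalks by Theorem~\ref{constr}.
\end{proof}

\section{From the fibres to the family}\label{S2}

In this section $S$ is a disc with coordinate $s$. Regularity plays no role.

We call a module over the structure sheaf of a complex manifold
\emph{quasi-coherent} if it is locally the union of an increasing sequence of
coherent submodules. Coherent $\shd$-modules and $\shd_X$-modules are
quasi-coherent. So are the kernel and the cokernel of a morphism
$\lambda:\shp\to\shq$ of quasi-coherent modules. Indeed, write locally
$\shp=\bigcup_k\shp^k$ and $\shq=\bigcup_l\shq^l$. Each $\lambda(\shp^k)$ lies
locally in some $\shq^l$, so $\shp^k\cap\ker\lambda$ and
$\shq^l\cap\lambda(\shp)=\sum_k\shq^l\cap\lambda(\shp^k)$ are coherent. By the
Nullstellensatz, a section of a quasi-coherent module which is supported on the
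zero set of a function $f$ is locally killed by a power of $f$.

\subsection{A Nakayama lemma for quasi-coherent modules}

\begin{lemma}\label{nak}
Let $\shq$ be a quasi-coherent $\sho$-module with $\shq_a=0$ for every
$a\in S$. Then $\shq=t(\shq)$. In particular $\shq=0$ if $\shq$ is strict, or
if it is a coherent $\shd$-module.
\end{lemma}

\begin{proof}
Work on an open set of a chart where $\shq=\bigcup_k\shq^k$, and fix $k$. By
\eqref{tors}, $s-a$ is injective on a given coherent $\sho$-module for all but
countably many $a$. Apply this to all the $\shq^l/\shq^k$, $l\geq k$. For $a$
outside a countable set $E$, we find that $s-a$ is injective on $\shq/\shq^k$,
whence
\[
(s-a)\shq^k=\shq^k\cap(s-a)\shq=\shq^k .
\]
By Nakayama's lemma, $\Supp\shq^k\subset X\times E$. As analytic sets are
locally connected, $s$ is locally constant on $\Supp\shq^k$, and so
$\shq^k=t(\shq^k)$. This proves $\shq=t(\shq)$. If $\shq$ is $\shd$-coherent,
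then by \eqref{tors} its stalk at $(x,a)$ is killed by a power of the
surjective operator $s-a$, hence is zero.
\end{proof}

Together with \eqref{fibre}, this gives:

\begin{corollary}\label{vanish}
Let $\shc$ be a complex of $\shd$-modules with coherent cohomology. If
$\shh^jLi_a^*\shc=0$ for every $a\in S$, then $\shh^j\shc=0$.\qed
\end{corollary}

\subsection{Meromorphic sections}

\begin{setting}\label{setting}
We are given a holomorphic function $f$ on $X$ with nowhere dense, possibly
empty, zero set $Y$, and we put $X^*=X\setminus Y$. We are also given a closed
analytic subset $Z\subset X$ such that $Z^*=Z\cap X^*$ is smooth and dense in
$Z$. A coherent $\shd$-module is called \emph{$Z^*$-smooth} if its restriction
to $\XsS$ is smooth along $Z^*$.
\end{setting}

Let $\shp$ be a quasi-coherent module on $X$ or on $\XS$. A section $u$ of
$\shp$ defined on $\{f\neq0\}$ is \emph{meromorphic} if, near every point, some
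$f^ku$ extends to a section of $\shp$.

\begin{lemma}\label{transfer}
Let $\lambda:\shp\to\shq$ be a morphism of quasi-coherent modules which is
injective on $\{f\neq0\}$. Then $u$ is meromorphic if and only if $\lambda(u)$
is so.
\end{lemma}

\begin{proof}
Suppose that $f^k\lambda(u)$ extends locally to a section $w$ of $\shq$. The
class of $w$ in $\coker\lambda$ is supported on $\{f=0\}$, so locally
$f^lw=\lambda(v)$ for a section $v$ of $\shp$. Then $v$ extends $f^{k+l}u$. The
converse is clear.
\end{proof}

Let $\widetilde Z\to Z$ be the normalization and let $\sha$ be the direct image
of $\sho_{\widetilde Z\times S}$ on $\XS$. It is a coherent $\sho$-module, equal
to $\sho_{\ZS}$ on $\XsS$, and $\sha_a$ is the direct image of
$\sho_{\widetilde Z}$.

\begin{lemma}\label{functions}
A section $v$ of $\sha$ on $\XsS$ is meromorphic as soon as all the $v_a$ are
meromorphic.
\end{lemma}

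\begin{proof}
Replace $X$ with a relatively compact open subset. For each $a$ there is then
an integer $k$ such that $f^kv_a$ is holomorphic on $\widetilde Z$, and one and
the same $k$ serves for uncountably many $a$. Consider a point at which both
$\widetilde Z$ and its reduced hypersurface $\{f=0\}$ are smooth, and take
coordinates $(z_1,z')$ in which the latter is $\{z_1=0\}$. In the Laurent
expansion $f^kv=\sum_n c_n(z',s)z_1^n$, the coefficients with $n<0$ vanish for
uncountably many values of $s$, hence identically. So $f^kv$ is holomorphic on
the normal space $\widetilde Z\times S$ outside an analytic subset of
codimension at least two. By Riemann's extension theorem it is holomorphic
everywhere.
\end{proof}

\begin{proposition}\label{hartogs}
Let $\shn$ be a $Z^*$-smooth coherent $\shd$-module and let $u$ be a section of
$\shn^Z$ on $\XsS$. If $u_a$ is a meromorphic section of $\shn_a$ for every
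$a\in S$, then $u$ is a meromorphic section of $\shn$.
\end{proposition}

\begin{proof}
The statement is local, and we shrink $X$ and $S$ around a given point whenever
needed. We first show that $\shn^Z$ has a coherent $\sho$-submodule $\shg$
which is equal to $\shn^Z$ on $\XsS$.

Take a good filtration $F_\bullet\shn$. The modules
$\shg^k=\shn^Z\cap F_k\shn$ are coherent, with union $\shn^Z$. For $k$ large,
which we now assume, $\shd\shg^k$ is equal to $\shd\shn^Z$, hence to $\shn$ on
$\XsS$. Suppose that $\shg^k=\shg^{k+1}$ near a point of $Z^*\times S$. In the
coordinates of \eqref{kash}, $\shg^k$ is then stable under the
$\partial_{y_j}$, so that $\shn=\sum_\alpha\partial_t^\alpha\shg^k$, and
\eqref{kash} forces $\shg^k=\shn^Z$ near that point. Therefore
\[
\Sigma_k:=\Supp(\shn^Z/\shg^k)\cap(\XsS)=\Supp(\shg^{k+1}/\shg^k)\cap(\XsS).
\]
By the second expression, the closure of $\Sigma_k$ in $\XS$ is analytic. By
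the first one, the $\Sigma_k$ decrease, and their intersection is empty because
$\shn^Z$ is coherent on $\XsS$. Their closures being locally stationary, we
have $\Sigma_k=\varnothing$ for some $k$ after shrinking, and we take
$\shg=\shg^k$.

Local generators of the coherent sheaf $\shhom_\sho(\shg,\sha)$ define a
morphism $\lambda:\shg\to\sha^q$. It is injective on $\XsS$, where $\shg$ is
locally free over $\sha=\sho_{\ZS}$. By \eqref{kash}, each $\shg_a\to\shn_a$ is
injective on $X^*$. Regard $u$ as a section of $\shg$. By Lemma~\ref{transfer},
each $u_a$ is a meromorphic section of $\shg_a$, so each $\lambda(u)_a$ is
meromorphic. Then $\lambda(u)$ is meromorphic by Lemma~\ref{functions}, and $u$
is meromorphic by Lemma~\ref{transfer} again.
\end{proof}

\section{Proof of the correspondence}\label{S3}

\subsection{The main proposition}

\begin{proposition}\label{key}
In Setting~\ref{setting}, with $S$ a disc, let $\shm$ be a strict regular
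holonomic $\shd$-module which is $Z^*$-smooth. Then $\shm(*Y)$ is regular
holonomic.
\end{proposition}

\begin{proof}
The complex $F=\C_{\XsS}\otimes\pSol_X\shm$ belongs to $\Dcc(\pOS)$.
Theorem~\ref{right} provides $\shn\in\Drh(\shd)$ with $\pSol_X\shn\simeq F$,
hence a morphism
\[
\gamma:\pSol_X\shn\longrightarrow\pSol_X\shm
\]
which is an isomorphism on $\XsS$. We prove that $\shm(*Y)\simeq\shn$.

\smallskip
\emph{Step 1: $\shn$ is a strict module, supported on $\ZS$, on which $f$ is
bijective.}
Since $\shm$ is strict, we have
$\pSol_X(Li_a^*\shn)\simeq\C_{X^*}\otimes\pSol_X(\shm_a)$. By Theorem~\ref{abs},
\[
Li_a^*\shn\simeq\shm_a(*Y)\quad\text{for all }a\in S.
\]
The right-hand side is a module supported on $Z$. By Corollary~\ref{vanish},
$\shn$ is a module supported on $\ZS$, and it is strict because
$\shh^{-1}Li_a^*\shn=0$. Now let $f$ act on the exact sequence
\[
0\to\shn\xrightarrow{\,s-a\,}\shn\to\shn_a\to0 .
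\]
As $f$ is bijective on $\shn_a$, the snake lemma shows that $s-a$ is bijective
on the kernel and on the cokernel of $f:\shn\to\shn$. This holds for every $a$,
so these two quasi-coherent modules are strict with zero fibres. They vanish by
Lemma~\ref{nak}.

\smallskip
\emph{Step 2: $\shm$ and $\shn$ are isomorphic on $\XsS$.}
By Lemma~\ref{criterion}, applied to the submanifold $Z^*$ of $X^*$, the
restriction of $\gamma$ to $\XsS$ is $\pSol_{X^*}(\varphi)$ for a morphism
$\varphi:\shm|_{\XsS}\to\shn|_{\XsS}$. On the other hand, by Theorem~\ref{abs},
$Li_a^*\gamma=\pSol_X(\psi_a)$ for a morphism $\psi_a:\shm_a\to\shn_a$ defined
on the whole of $X$. By Theorem~\ref{abs} on $X^*$, the fibre $\varphi_a$ is
equal to $\psi_a|_{X^*}$ and is an isomorphism. Corollary~\ref{vanish}, applied
to the cone of $\varphi$, shows that $\varphi$ is an isomorphism. In particular
$\shn$ is $Z^*$-smooth.

\smallskip
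\emph{Step 3: $\varphi$ extends across $\YS$.}
Let $m$ be a section of $\shm^Z$ on the product of an open subset of $X$ by a
subdisc of $S$. Then $u=\varphi(m)$ is a section of $\shn^Z$ defined where
$f\neq0$, and each $u_a$ has the extension $\psi_a(m_a)$. By
Proposition~\ref{hartogs}, $u$ is meromorphic. Since $f$ is bijective on $\shn$,
the section $u$ extends to a section of $\shn$. This extension is unique,
because $\shn$ has no nonzero section supported on $\YS$. Hence $\varphi$
extends to a $\shd$-linear morphism $\shm'\to\shn$, where $\shm'=\shd\shm^Z$ is
a coherent submodule of $\shm$. Both arrows in
\[
\shm\longleftarrow\shm'\longrightarrow\shn
\]
are isomorphisms on $\XsS$. Their kernels and cokernels are thus coherent and
supported on $\YS$, and vanish after localization. We conclude that
$\shm(*Y)\simeq\shn(*Y)=\shn$.
\end{proof}

\subsection{Proof of Theorem~\ref{loc}}
We work near a point $(x_o,a)$, with $X$ a polydisc and $S$ a disc, which we
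shrink as needed. Let $g$ be an equation of $Y$, so that $\shm(*Y)=\shm[1/g]$.
We argue by induction on an integer $d$ such that $\shm$ is supported on
$W\times S$, with $W\subset X$ closed analytic of dimension at most $d$. For
$d=-1$, that is, $W=\varnothing$, there is nothing to prove.

The assertion is preserved by shifts and cones, so we may assume that $\shm$ is
a module. Its submodule $\shk=\ker(s-a)$ is a regular holonomic $\shd_X$-module
placed on $X\times\{a\}$, and so is $\shk[1/g]$ by Theorem~\ref{abs}. Both are
then regular holonomic over $\shd$, and we may replace $\shm$ with $\shm/\shk$.
By \eqref{tors}, after finitely many such replacements $\shm$ is strict.

Choose a complex Whitney stratification $(X_\alpha)$, compatible with $W$, such
that $\Char\shm\subset\bigcup_\alpha T^*_{X_\alpha}X\times S$. Let $W'$ be the
union of the strata of dimension $<d$ contained in $W$. It is a closed analytic
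subset, and outside $W'\times S$ the module $\shm$ is smooth along the manifold
$W\setminus W'$. Choose a function $f\not\equiv0$ which vanishes on $W'$ and
satisfies $\dim(W\cap f^{-1}(0))<d$.

Proposition~\ref{key} applies to each of the two functions $h=f$ and $h=fg$,
with $Z$ the closure of $W\setminus h^{-1}(0)$. So $\shm[1/f]$ and
$\shm[1/(fg)]$ are regular holonomic. The cone $\shc$ of $\shm\to\shm[1/f]$
therefore belongs to $\Drh(\shd)$, and it is supported on
$(W\cap f^{-1}(0))\times S$. By induction, $\shc[1/g]$ belongs to $\Drh(\shd)$
near $(x_o,a)$. The distinguished triangle
\[
\shm[1/g]\longrightarrow\shm[1/(fg)]\longrightarrow\shc[1/g]
\xrightarrow{\ +1\ }
\]
shows that the same is true of $\shm[1/g]$.\qed

\subsection{End of the proof of Theorem~\ref{main}}
Let $i:H\hookrightarrow X$ be a smooth hypersurface with local equation $t$,
and let $\shp\in\Drh(\shd)$. The derived pullback $\Di^*\shp$ is the cone of
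$t$ acting on $\shp$. We claim that it is locally regular holonomic. By
Theorem~\ref{loc}, the cone $\shc$ of $\shp\to\shp[1/t]$ is locally holonomic,
and it is supported on $H\times S$. As $\Di^*(\shp[1/t])=0$, we get from
\eqref{kash}
\[
\shh^j\,\Di^*\shp\simeq\shh^{j-1}\,\Di^*\shc\simeq(\shh^j\shc)^H,
\]
which is locally holonomic. The derived fibres $\Di^*Li_a^*\shp$ are regular by
Theorem~\ref{abs}, and the claim follows. By iteration, it holds for a closed
submanifold of any codimension.

Now let $\shm,\shn\in\Drh(\shd)$, and let $\delta:X\to X\times X$ be the
diagonal. By the claim, the complex
\[
\bD\shm\otimes^L_\sho\shn\simeq\Ddelta^*(\bD\shm\boxtimes\shn)
\]
is locally holonomic. Since $\shm$ has, locally, a finite free resolution, we
have the usual isomorphisms
\[
\Rhom_\shd(\shm,\shn)\simeq\Rhom_\shd(\shm,\shd)\otimes^L_\shd\shn
\simeq\DR(\bD\shm\otimes^L_\sho\shn).
\]
This complex has finite stalks by Theorem~\ref{constr}, so $\theta_{\shm,\shn}$
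is an isomorphism by Lemma~\ref{criterion}. Hence $\pSol_X$ is fully faithful
on $\Drh(\shd)$.

By Theorem~\ref{right}, $\pSol_X\circ\RH^S_X\simeq\Id$. In particular there is
a functorial isomorphism $\pSol_X\RH^S_X(\pSol_X\shm)\simeq\pSol_X\shm$. By
full faithfulness, it comes from a functorial isomorphism
$\shm\simeq\RH^S_X(\pSol_X\shm)$. The two functors are thus quasi-inverse to
each other.\qed

\end{document}
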